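\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}

\title{\bf Universal characters and the classification of algebraic
solutions of the Schlesinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct algebraic solutions of the Schlesinger system of rank $L$ with
$N+3$ poles, having arbitrary exponents at $N+1$ of the poles, and express
their $\tau$-functions by universal characters. If $N\geq2$, those exponents
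are generic and the other two poles are non-resonant, we prove that there is
no other algebraic solution. This follows from a classification, valid in
every rank, of the finite braid group orbits with three generic and two
further non-resonant local monodromies.
\end{abstract}

\section*{Introduction}

Let $L\geq2$. The {\it Schlesinger system} is the system of partial
differential equations
\begin{equation}\label{eq:sch}
\frac{\partial A_j}{\partial s_i}=\frac{[A_i,A_j]}{s_i-s_j}\quad(j\neq i),
\qquad
\frac{\partial A_i}{\partial s_i}=-\sum_{j(\neq i)}\frac{[A_i,A_j]}{s_i-s_j}
\end{equation}
for $L\times L$ matrices $A_0,\ldots,A_{N+1}$, where $0\leq i\leq N$,
$0\leq j\leq N+1$ and $s_{N+1}=0$. It describes deformations of the Fuchsian
system
\begin{equation}\label{eq:fuchs}
\frac{\dd Y}{\dd z}=A(z)Y,\qquad A(z)=\sum_{j=0}^{N+1}\frac{A_j}{z-s_j},
\end{equation}
which keep its monodromy fixed; see \cite{JMU}. For $L=2$ it reduces to the
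Garnier system. Put $s_{N+2}=\infty$ and $A_{N+2}=-\sum_jA_j$. The eigenvalues
$\theta_{i,0},\ldots,\theta_{i,L-1}$ of $A_i$ are constants, called the
{\it exponents} at $s_i$. The {\it $\tau$-function} is given by
\begin{equation}
\dd\log\tau=\sum_{i=0}^NH_i\,\dd s_i,\qquad
H_i=\sum_{j(\neq i)}\frac{\tr A_iA_j}{s_i-s_j}.
\end{equation}
We identify solutions which are conjugate by a constant matrix. A solution is
{\it algebraic} if the trace of every product of the $A_j$ is an algebraic
function of $s$.

Tsuda \cite{T1} found algebraic solutions of the Garnier system with $N+1$
free exponents. He proved that their $\tau$-functions are, up to elementary
factors, universal characters $S_{[\lambda,\mu]}$ of two staircase partitions.
In \cite{T2} he extended this to rank $L$, for systems in which $L-1$
exponents coincide at each of $s_0,\ldots,s_N$. In this paper we remove that
restriction, and then prove the converse: for generic exponents, every
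algebraic solution is given by a universal character.

First we state the formula. Let $\omega=e^{2\pi\sqrt{-1}/L}$ and $s_i=t_i^L$.
For $\alpha=(i,a)$ with $0\leq i\leq N$ and $0\leq a\leq L-1$, put
$w_\alpha=\omega^at_i$ and
\begin{equation}\label{eq:xy}
x_n=-\frac1n\sum_\alpha\theta_\alpha w_\alpha^n,\qquad
y_n=-\frac1n\sum_\alpha\theta_\alpha w_\alpha^{-n}.
\end{equation}
An $L$-core partition $\lambda$ is encoded by $L$ integers $\lambda^{(a)}$;
see Sect.~\ref{sect:uc}. For a pair of $L$-cores we consider the exponents
\begin{equation}\label{eq:exp}
\theta_{N+1,a}=\frac1L\Bigl(\kappa+\mu^{(a)}-\frac{L-1}2\Bigr),\qquad
\theta_{N+2,a}=\frac1L\Bigl(\kappa'+\lambda^{(a)}-\frac{L-1}2\Bigr),
\end{equation}
where $\kappa+\kappa'+\sum_\alpha\theta_\alpha=0$.

\begin{thm}\label{thm:i1}
Let $\kappa$ and the $\theta_\alpha$ be complex numbers such that
$S_{[\lambda,\mu]}(x,y)$ does not vanish identically in $t$. Then
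{\rm(\ref{eq:sch})} has a solution, rational in $t$, with the exponents
$\theta_\alpha$ and {\rm(\ref{eq:exp})}, and
\begin{equation}\label{eq:tau}
\tau=\prod_\alpha w_\alpha^{\theta_\alpha(\kappa-(L-1)\theta_\alpha/2)}
\prod_{\alpha<\beta}(w_\alpha-w_\beta)^{\theta_\alpha\theta_\beta}\;
S_{[\lambda,\mu]}(x,y).
\end{equation}
\end{thm}
\noindent(See Theorem~\ref{thm:uc}.)

\medskip
Secondly we determine all algebraic solutions. The pole $s_i$ is
{\it non-resonant} if $\theta_{i,a}-\theta_{i,b}\notin\Z$ for $a\neq b$. We
call it {\it generic} if the $L-1$ differences $\theta_{i,a}-\theta_{i,0}$ are
linearly independent over $\Q$ modulo the $\Q$-span of $1$ and the exponents at
the other poles. This excludes only countably many hyperplanes.

\begin{thm}\label{thm:i2}
Let $N\geq2$. Suppose that $s_0,\ldots,s_N$ are generic and that $0$ and
$\infty$ are non-resonant. Then every algebraic solution of
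{\rm(\ref{eq:sch})} is one of those in Theorem~{\rm\ref{thm:i1}}. In
particular there is none unless the exponents at $0$ and $\infty$ have the form
{\rm(\ref{eq:exp})}.
\end{thm}
\noindent(See Theorem~\ref{thm:complete}, and Corollary~\ref{cor:count} for
the number of solutions.)

\medskip
This is derived from a result which puts no condition on the poles beyond five
of them.

\begin{thm}\label{thm:i3}
Suppose that a local system of rank $L$ on a punctured sphere has three generic
punctures and two further non-resonant ones. Then its orbit under the pure
mapping class group is finite if and only if it is the direct image of a local
system of rank one under a rational function of degree $L$.
\end{thm}
\noindent(See Theorem~\ref{thm:orbit}.)

\medskip
For $L=2$ the finite orbits have been classified through the work of Lisovyy
and Tykhyy \cite{LT}, Tykhyy \cite{Ty}, Lam, Landesman and Litt \cite{LLL},
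and Bronstein and Maret \cite{BM}, among others. In higher rank, Landesman and
Litt \cite{LL} treated surfaces whose genus is large compared with the rank,
which leaves out the sphere. We know of no earlier classification such as
Theorems~\ref{thm:i2} and \ref{thm:i3} for $L\geq3$. Note that the number of
poles required does not grow with $L$. Theorem~\ref{thm:i2} is false for
$N=0$, and the remaining case $N=1$ is not settled here.

In Sect.~\ref{sect:orbit} we pass from algebraic solutions to finite orbits.
In Sect.~\ref{sect:alg} we construct the solutions, compute their
$\tau$-functions and show that the list is complete. The proof of
Theorem~\ref{thm:orbit}, which is independent of Sect.~\ref{sect:alg},
occupies Sect.~\ref{sect:proof}.

\section{Finite orbits of the monodromy}\label{sect:orbit}

Let ${\cal P}$ be a finite subset of the Riemann sphere and $\Sigma$ its
complement. The pure mapping class group $\Gamma$ of $\Sigma$ acts on the
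conjugacy classes of representations $\rho:\pi_1(\Sigma)\to GL_L(\C)$. We write
$e^{2\pi\sqrt{-1}\theta_{i,a}}$ for the eigenvalues of the local monodromy
$M_i$ at $i\in{\cal P}$. For the monodromy of (\ref{eq:fuchs}) we may take the
$\theta_{i,a}$ to be its exponents. Genericity and non-resonance depend only on
the $\theta_{i,a}$ modulo $\Z$, so they are properties of the orbit of $\rho$.

\begin{lemma}\label{lem:irr}
If one puncture is generic, then $\rho$ is irreducible.
\end{lemma}

\begin{proof}
Let $i$ be generic and let $W$ be the $\Q$-span of $1$ and the exponents at the
other punctures. The product of the local monodromies is the identity. Taking
determinants, we get $\sum_a\theta_{i,a}\in W$. On an invariant subspace of
dimension $m$ we get $\sum_{a\in J}\theta_{i,a}\in W$ for a set $J$ of $m$
indices. Subtract $m/L$ times the first relation from the second. If $0<m<L$,
the result is a nontrivial relation modulo $W$ among the differences of the
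$\theta_{i,a}$.
\end{proof}

An algebraic solution of (\ref{eq:sch}) with irreducible monodromy gives a
finite orbit; see \cite{DM,C}. Indeed, every solution extends meromorphically
to the universal cover of the space of $s$ \cite{Mal}, and continuation along a
pure braid changes the monodromy by the corresponding element of $\Gamma$. An
irreducible tuple $(A_j)$ is determined up to conjugation by finitely many
traces, and these have finitely many branches.

Let $f$ be a rational function of degree $L$ with critical values in
${\cal P}$, and let $\chi$ be a local system of rank one on $f^{-1}(\Sigma)$.
The direct image $f_*\chi$ has rank $L$ and monomial monodromy matrices. A point
over $i\in{\cal P}$ with ramification index $e$, at which $\chi$ has multiplier
$m$, contributes all the $e$-th roots of $m$ to the eigenvalues of $M_i$. Thus
$f$ is unramified over a generic puncture.

\begin{thm}\label{thm:orbit}
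Suppose that three punctures are generic and that two further punctures are
non-resonant. Then the $\Gamma$-orbit of $\rho$ is finite if and only if
$\rho\simeq f_*\chi$ for some $f$ and $\chi$ as above.
\end{thm}

The proof is given in Sect.~\ref{sect:proof}. A rational function of degree
$L\geq2$ has at least two critical values, whence the following.

\begin{cor}
Let $N\geq2$, and suppose that three poles of {\rm(\ref{eq:fuchs})} are
generic and two further poles are non-resonant. If at most one pole has two
exponents with rational difference, then {\rm(\ref{eq:sch})} has no algebraic
solution.
\end{cor}

\begin{remark}
The two further punctures cannot be left out of the hypothesis. A
representation with three generic punctures and scalar monodromy at all the
others is fixed by $\Gamma$. It is not of the form $f_*\chi$, because $f$ would
have no critical value.
\end{remark}

\section{Algebraic solutions in terms of universal characters}\label{sect:alg}

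In this section we construct a fundamental solution of (\ref{eq:fuchs}) on the
covering $z=w^L$. The universal character appears as the determinant of the
linear equations that prescribe its behaviour at $w=0$ and $w=\infty$.

\subsection{Universal characters}\label{sect:uc}

Define $p_n(x)$ by $\sum_np_n(x)w^n=\exp\sum_{n\geq1}x_nw^n$, with $p_n=0$ for
$n<0$. For partitions $\lambda$ and $\mu$ of lengths $l$ and $l'$, Koike's
{\it universal character} \cite{Ko} is
\begin{equation}\label{eq:defuc}
S_{[\lambda,\mu]}(x,y)=\det\left(
\begin{array}{ll}
p_{\mu_{l'-i+1}+i-j}(y),& i\leq l'\\
p_{\lambda_{i-l'}-i+j}(x),& i>l'
\end{array}\right)_{1\leq i,j\leq l+l'}.
\end{equation}
If $x_n=\tr g^n/n$ and $y_n=\tr g^{-n}/n$ with $g\in GL_m(\C)$ and
$m\geq l+l'$, it is the value at $g$ of an irreducible rational character.

Put ${\sf m}(\lambda)=\Z\setminus\{\lambda_j-j\mid j\geq1\}$. The partition
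$\lambda$ is an {\it $L$-core} if ${\sf m}(\lambda)+L\subset{\sf m}(\lambda)$.
In that case
\[
{\sf m}(\lambda)=\bigsqcup_{a=0}^{L-1}\bigl(\lambda^{(a)}+L\Z_{\geq0}\bigr),
\qquad\lambda^{(a)}\equiv a\pmod L,\qquad
\sum_a\lambda^{(a)}=\frac{L(L-1)}2,
\]
and each tuple of integers with the last two properties comes from exactly one
$L$-core; {\it cf.} \cite[I.1]{Mac}.

Under the specialization (\ref{eq:xy}) we have
\[
g_0(w):=\prod_\alpha\Bigl(1-\frac w{w_\alpha}\Bigr)^{\theta_\alpha}
=\sum_np_n(y)w^n,\qquad
g_\infty(w):=\prod_\alpha\Bigl(1-\frac{w_\alpha}w\Bigr)^{\theta_\alpha}
=\sum_np_n(x)w^{-n}.
\]
Introduce the spaces of formal Laurent series
\[
V_0=\Bigl\{\sum_{k\in{\sf m}(\mu)}c_kw^k\Bigr\},\qquad
V_\infty=\Bigl\{\sum_{k\in{\sf m}(\lambda)}c_kw^{-1-k}\Bigr\}.
\]
In the next lemma the $w_\alpha$ are independent nonzero variables, and
$S=S_{[\lambda,\mu]}(x,y)$.

\begin{lemma}\label{lem:lin}
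{\rm(i)} If $S=0$, there is a Laurent polynomial $F\neq0$ with $g_0F\in V_0$
and $g_\infty F\in V_\infty$.

{\rm(ii)} If $S\neq0$, then for any $f_0\in\C((w))$ and
$f_\infty\in\C((w^{-1}))$ there is a unique Laurent polynomial $F$ with
$g_0(F+f_0)\in V_0$ and $g_\infty(F+f_\infty)\in V_\infty$.

{\rm(iii)} Let $R(w,u)$ be the Laurent polynomial in {\rm(ii)} when $f_0$ and
$f_\infty$ are the expansions of $1/(w-u)$, $u\neq0$. Then
\begin{equation}\label{eq:dS}
\frac{\partial}{\partial w_\alpha}\log S=\theta_\alpha R(w_\alpha,w_\alpha).
\end{equation}
\end{lemma}

\begin{proof}
By subtracting one Laurent polynomial from both $f_0$ and $f_\infty$, we may
assume that $f_0\in\C[[w]]$ and $f_\infty\in w^{-1}\C[[w^{-1}]]$. Then $F$ must
lie in the span $P$ of $w^{-l'},\ldots,w^{l-1}$. The remaining conditions are
that the coefficients of $w^{\mu_m-m}$ $(m=l',\ldots,1)$ in $g_0(F+f_0)$ and of
$w^{m-1-\lambda_m}$ $(m=1,\ldots,l)$ in $g_\infty(F+f_\infty)$ vanish. For a
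rational function $F$, let $\Lambda(F)\in\C^{l+l'}$ be the vector of these
coefficients of $g_0F$ and $g_\infty F$. The matrix of $\Lambda_P=\Lambda|_P$
in the basis $w^{j-l'-1}$ is the one in (\ref{eq:defuc}). This proves (i) and
(ii), and gives $R(\,\cdot\,,u)=-\Lambda_P^{-1}\Lambda(1/(w-u))$.

Put $u=w_\alpha$. We have
\[
\frac{\partial\log g_0}{\partial w_\alpha}
=-\theta_\alpha\Bigl(\frac1{w-u}+\frac1u\Bigr),\qquad
\frac{\partial\log g_\infty}{\partial w_\alpha}=-\frac{\theta_\alpha}{w-u}.
\]
Let $E$ be the projection of $\C^{l+l'}$ onto the first $l'$ coordinates, and
let $DF=(F(w)-F(u))/(w-u)$. For $F\in P$ we obtain
\[
\frac{\partial\Lambda_P}{\partial w_\alpha}F
=-\theta_\alpha\Bigl\{\Lambda_P(DF)+F(u)\Lambda\Bigl(\frac1{w-u}\Bigr)
+\frac1uE\Lambda_PF\Bigr\}.
\]
The operator $D$ preserves $P$. The coefficient of $w^k$ in $Dw^k$ is $-1/u$
for $k<0$ and is zero otherwise, so $\tr D=-l'/u$. Hence
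$\tr(\Lambda_P^{-1}\partial\Lambda_P/\partial w_\alpha)
=-\theta_\alpha\{-l'/u-R(u,u)+l'/u\}$, which is (\ref{eq:dS}).
\end{proof}

\subsection{Algebraic solutions and their $\tau$-functions}

From now on $w_\alpha=\omega^at_i$, $z=w^L$, and $\lambda,\mu$ are $L$-cores.
Then $zV_0\subset V_0$ and
$zV_\infty=V_\infty\oplus\bigoplus_b\C\,w^{L-1-\lambda^{(b)}}$. Let ${\cal E}$
be the space of Laurent polynomials $F$ with $g_0F\in V_0$ and
$g_\infty F\in zV_\infty$. If $S\neq0$, then by Lemma~\ref{lem:lin}(ii) it has
a unique basis $F_0,\ldots,F_{L-1}$ such that
\[
g_\infty F_b\equiv w^{L-1-\lambda^{(b)}}\pmod{V_\infty}.
\]
The coefficients of $F_b$ are rational in $t$. Put
\begin{equation}\label{eq:Y}
\psi(w)=w^{\kappa-(L-1)/2}\prod_\alpha(w-w_\alpha)^{\theta_\alpha},\qquad
Y=\bigl(\psi(\omega^aw)F_b(\omega^aw)\bigr)_{b,a}.
\end{equation}

\begin{thm}\label{thm:uc}
Suppose that $S_{[\lambda,\mu]}(x,y)$ is not identically zero in $t$. Then $Y$
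solves a Fuchsian system {\rm(\ref{eq:fuchs})} with the exponents
$\theta_\alpha$ and {\rm(\ref{eq:exp})}. The residues $A_j$ are rational in $t$
and satisfy {\rm(\ref{eq:sch})}, and the $\tau$-function is
{\rm(\ref{eq:tau})}.
\end{thm}

\begin{proof}
Let ${\bf F}=(F_b(\omega^aw))_{b,a}$ and $\Theta_i=\diag(\theta_{i,a})$. By the
definition of ${\cal E}$,
\begin{equation}\label{eq:loc}
g_0F_b=\sum_cG^0_{bc}(z)w^{\mu^{(c)}},\qquad
g_\infty F_b=\sum_cG^\infty_{bc}(z)w^{L-1-\lambda^{(c)}},
\end{equation}
where $G^0$ is holomorphic at $0$, $G^\infty$ is holomorphic at $\infty$, and
$G^\infty(\infty)=1$. The Laurent polynomial $\det{\bf F}$ therefore has order
at least $L(L-1)/2$ at $w=0$ and degree exactly $L(L-1)/2$. So it is a nonzero
multiple of $w^{L(L-1)/2}$. Thus ${\bf F}$ is invertible for $w\neq0,\infty$,
and $G^0(0)$ is invertible. It follows that
\[
Y=G_j(z)(z-s_j)^{\Theta_j}C_j\quad(0\leq j\leq N+1),\qquad
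Y=G^\infty(z)z^{-\Theta_{N+2}}C_{N+2}
\]
near the respective poles. Here $G_j$ is holomorphic and invertible at $s_j$,
and the $C_j$ are invertible and independent of $t$. The monodromy matrices of
$Y$ are monomial and independent of $t$. Hence $\partial_zY\cdot Y^{-1}$ and
$\partial_{s_i}Y\cdot Y^{-1}$ are single-valued in $z$. By the local forms they
are equal to $\sum_jA_j/(z-s_j)$ and $-A_i/(z-s_i)$, where $A_j$ is conjugate
to $\Theta_j$. The compatibility of these equations is (\ref{eq:sch}).
Rationality in $t$ is clear from (\ref{eq:Y}).

To compute $\tau$, note that
\begin{equation}\label{eq:H}
H_i=\frac12\mathop{\rm Res}_{z=s_i}\tr A(z)^2
=\tr\bigl(\Theta_iG_i^{-1}\partial_zG_i\bigr)\big|_{z=s_i},
\end{equation}
where we may take
$G_i={\bf F}\diag\bigl(\psi(\omega^aw)(z-s_i)^{-\theta_{i,a}}\bigr)$ for $w$
near $t_i$. The function
\[
(w^L-u^L)\Bigl\{\frac1{w-u}+R(w,u)\Bigr\}
\]
of $w$ belongs to ${\cal E}$; write it as $\sum_bc_b(u)F_b(w)$. It takes the
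value $Lu^{L-1}$ at $w=u$ and vanishes at $w=\omega^au$ for $a\neq0$. So
$(c_b(u))_b/(Lu^{L-1})$ is the row of ${\bf F}^{-1}$ dual to the column
$(F_b(u))_b$. Differentiating at $w=u$, we find
\[
({\bf F}^{-1}\dd{\bf F})_{aa}=\Bigl\{\frac{L-1}{2u}+R(u,u)\Bigr\}\dd u,
\qquad u=\omega^aw.
\]
For $\alpha=(i,a)$, the logarithmic derivative of
$\psi(u)(u^L-s_i)^{-\theta_\alpha}$ at $u=w_\alpha$ is
\[
\frac{\kappa-(L-1)/2}{w_\alpha}
+\sum_{\beta(\neq\alpha)}\frac{\theta_\beta}{w_\alpha-w_\beta}
-\frac{(L-1)\theta_\alpha}{2w_\alpha}.
\]
Substituting both into (\ref{eq:H}), we obtain
\[
\sum_iH_i\,\dd s_i=\sum_\alpha\theta_\alpha
\Bigl\{\frac{\kappa-(L-1)\theta_\alpha/2}{w_\alpha}
+\sum_{\beta(\neq\alpha)}\frac{\theta_\beta}{w_\alpha-w_\beta}
+R(w_\alpha,w_\alpha)\Bigr\}\dd w_\alpha .
\]
By (\ref{eq:dS}) this is the logarithmic differential of (\ref{eq:tau}).
\end{proof}

\begin{example}
Let $L=2$, so that the cores are the staircases. In the notation
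$(\kappa_\infty,\theta_i)$ of \cite{T1}, take $t_0=1$,
$\theta_{0,0}=\kappa_\infty$, $\theta_{i,0}=-\theta_i$ for $i\geq1$, and
$\theta_{i,1}=0$ for all $i\leq N$. Then
$x_n=(-\kappa_\infty+\sum_i\theta_it_i^n)/n$, and $S_{[\lambda,\mu]}(x,y)$ is
the special polynomial $T_{m,n}$ of the Garnier system, up to its normalization
factor.
\end{example}

\begin{example}
For $L=3$, $\lambda=(1)$ and $\mu=\emptyset$ we have
$S=-\sum_i(\theta_{i,0}+\omega\theta_{i,1}+\omega^2\theta_{i,2})t_i$. Thus $S$
can vanish identically for special exponents.
\end{example}

\begin{remark}
The solutions of \cite{T2} correspond to the case of one nonzero
$\theta_{i,a}$ for each $i\leq N$; formally, (\ref{eq:xy}) arises from that
case by letting poles merge. For $L=2$ and $N=1$ see also Masuda \cite{M}.
Riemann--Hilbert problems with monomial monodromy were solved by Korotkin
\cite{Kr}; see also \cite{GM}. Our use of the kernel $1/(w-u)+R(w,u)$ follows
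his use of the Szeg\H{o} kernel, and Lemma~\ref{lem:lin} is a
finite-dimensional analogue of the determinant construction in \cite{SW}.
\end{remark}

\subsection{Completeness}

\begin{thm}\label{thm:complete}
Let $N\geq2$ and let $s_0,\ldots,s_N$ be generic. If $N\leq3$, suppose also
that $0$ and $\infty$ are non-resonant. If {\rm(\ref{eq:sch})} has an algebraic
solution, then the exponents at $0$ and $\infty$ have the form
{\rm(\ref{eq:exp})}. Moreover that solution is the one of
Theorem~{\rm\ref{thm:uc}}, for a suitable numbering of the exponents at
$s_0,\ldots,s_N$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:orbit} the monodromy is $f_*\chi$. Since $f$ is unramified
over $s_0,\ldots,s_N$, we have $f(w)=w^L$ in a suitable coordinate. Hence at
each of $0$ and $\infty$ the eigenvalues of the monodromy are the $L$-th roots
of one number. The exponents there can thus be written in the form
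(\ref{eq:exp}), with $\kappa=\tr A_{N+1}$, $\kappa'=\tr A_{N+2}$ and unique
$L$-cores $\lambda,\mu$. In particular all poles are non-resonant.

Fix a point $s$ at which the solution is holomorphic, and roots $t_i$. Number
the exponents so that $\chi$ has the multiplier
$e^{2\pi\sqrt{-1}\theta_\alpha}$ at $w_\alpha$. Its multiplier at $w=0$ is the
eigenvalue $e^{2\pi\sqrt{-1}(\kappa-(L-1)/2)}$ of $M_{N+1}^L$. So $\chi$ is the
local system of $\psi$, and (\ref{eq:fuchs}) has a fundamental matrix
\[
\widetilde Y=\bigl(\psi(\omega^aw)\widetilde F_b(\omega^aw)\bigr)_{b,a}
\]
with single-valued functions $\widetilde F_b$. By non-resonance, a solution with
multiplier $e^{2\pi\sqrt{-1}\theta_{i,a}}$ at $s_i$ is
$(z-s_i)^{\theta_{i,a}}$ times a holomorphic vector. Hence $\widetilde F_b$ is
holomorphic at each $w_\alpha$. The local solutions at $0$ and $\infty$ show in
the same way that $g_0\widetilde F_b\in V_0$ and
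$g_\infty\widetilde F_b\in zV_\infty$. Thus the $\widetilde F_b$ are linearly
independent elements of ${\cal E}$. They have expansions as in (\ref{eq:loc}).
The coefficient matrices are invertible at $0$ and at $\infty$, and
$(\widetilde F_b(\omega^aw))$ is invertible at $w=t_i$, because
$\det\widetilde Y$ is a nonzero multiple of $\prod_j(z-s_j)^{\tr A_j}$.

Suppose that $S=0$ at $t$, and take $F$ as in Lemma~\ref{lem:lin}(i). The row
vector $\bigl(\psi(\omega^aw)F(\omega^aw)\bigr)_a\,\widetilde Y^{-1}$ is then
single-valued in $z$, holomorphic on the whole sphere, and zero at $\infty$.
So $F=0$, a contradiction. Therefore $S\neq0$ and $\dim{\cal E}=L$, so that
$\widetilde Y=CY$ for a constant matrix $C$. The two solutions of
(\ref{eq:sch}) are conjugate at $s$, and hence everywhere.
\end{proof}

\begin{cor}\label{cor:count}
In Theorem~{\rm\ref{thm:complete}}, suppose further that the $\theta_\alpha$
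are algebraically independent over $\Q$ and that {\rm(\ref{eq:exp})} holds.
Then there are exactly $((L-1)!)^{N+1}$ algebraic solutions, each with $L^N$
branches.
\end{cor}

\begin{proof}
Take $t_0=1$, $\theta_{0,0}=-m$ with $m\geq l+l'$, and all the other
$\theta_\alpha$ zero. Then $S$ is the dimension of an irreducible representation
of $GL_m$. So $S$ is a nonzero element of $\Q(\omega)[\theta,t^{\pm1}]$, and
each of the $(L!)^{N+1}$ numberings of our exponents gives a solution. An
isomorphism of monodromies must respect the eigenlines at a generic pole, and
so comes from a map $w\mapsto\omega^aw$. Two numberings thus give the same
branch exactly when they differ by a simultaneous cyclic shift. Finally, the
continuation $t_i\mapsto\omega t_i$ shifts the numbering at $s_i$ alone.
\end{proof}

\section{Proof of Theorem~\ref{thm:orbit}}\label{sect:proof}

The sufficiency is easy. There are finitely many coverings of $\Sigma$ of
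degree $L$. On a covering of genus zero, $\chi$ is determined by its local
multipliers, and these are eigenvalues of the $M_i^e$, $e\leq L$. So only
finitely many direct images have given local monodromies, and $\Gamma$ permutes
them.

From now on we assume that the orbit ${\cal O}$ is finite. Its members are
irreducible by Lemma~\ref{lem:irr}. We write $\langle\,\cdot\,\rangle$ for the
average over ${\cal O}$.

Let $c$ be a simple closed curve which separates ${\cal P}$ into nonempty sets
$I$ and $I^c$. Take a base point on $c$. Let $G_I$ be the image under $\rho$ of
the fundamental group of the side containing $I$, and let $Z_I$ be the algebra
of matrices commuting with $G_I$. The group $\Gamma$ acts transitively on the
isotopy classes of such curves \cite[\S1.3]{FM}. Hence
\[
d(I)=\langle\dim Z_I\rangle
\]
depends only on $I$, and the same is true of the other averages below. We shall
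prove a linear relation among the numbers $d(I)$ and play it against an
inequality. We abbreviate $\{i\}\cup J$ to $iJ$, $\{i,j\}$ to $ij$, and so on.

\subsection{Dehn twists}

Fix $r\geq1$ such that the $r$-th power of every element of $\Gamma$ acts
trivially on ${\cal O}$. Orient $c$ as the boundary of the side of $I$ and put
$C=\rho(c)$. We use the Dehn twist $T_c$ which fixes this side and conjugates
the other by $c$; its handedness does not depend on $c$. Since $T_c^r$ fixes
the class of $\rho$, there is a matrix $h$, unique up to a scalar, with
$\rho\circ T_c^r=h\rho h^{-1}$. This means that
\begin{equation}\label{eq:hh}
C^r=hh',\qquad h\in Z_I,\quad h'\in Z_{I^c}.
\end{equation}
The matrices $h$ and $h'$ commute, because $C\in G_I$. This use of Dehn twists
is familiar in rank two; see \cite{DM,LT}.

Let $i\in I$ be generic, and choose a basis in which $M_i\in G_I$ is diagonal.
Let $v=\diag(v_a)$ be real with trace zero. By genericity there is a
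$\Q$-linear map $\C\to\R$ which sends $\theta_{i,a}$ to $v_a$ and annihilates
$1$ and all the other exponents. It defines a homomorphism
$\varphi=\varphi_v:\C^\times\to\R$. For an invertible matrix $g$, let
$\varphi(g)$ act as $\varphi(m)$ on the generalized $m$-eigenspace of $g$. Then
$\tr\varphi(g)=\varphi(\det g)$, and $\varphi$ is additive on commuting
matrices. Also $\varphi(M_i)=v$, and $\varphi(M_j)=0$ for $j\neq i$. Put
\[
\sigma=\varphi(C)=U+U',\qquad U=\varphi(h)/r,\quad U'=\varphi(h')/r.
\]
Now $C$ is a product of local monodromies in $G_I$, and $C^{-1}$ is a product
of local monodromies in $G_{I^c}$. Taking determinants on the image of an
idempotent $e$, we get
\begin{equation}\label{eq:kirch}
\tr(e\sigma)=\tr(ev)\quad(e\in Z_I),\qquad
\tr(e\sigma)=0\quad(e\in Z_{I^c}).
\end{equation}
The matrices $U$ and $U'$ are linear combinations of such idempotents. Hence
\begin{equation}\label{eq:energy}
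\tr\sigma^2=\tr(vU).
\end{equation}
Let $v$ run over an orthonormal basis of the real diagonal matrices of trace
zero, with one $\varphi_v$ chosen for each, and define
\[
f_i(I)=f_i(I^c)=\Bigl\langle\sum_v\tr\varphi_v(C)^2\Bigr\rangle .
\]
Note that $f_i(i)=L-1$.

\begin{lemma}\label{lem:quad}
If $i$ is generic and $i\notin J$, then
$f_i(J)=\sum_{\{j,k\}\subset J}f_i(jk)$, the sum being over the subsets with
two elements.
\end{lemma}

\begin{proof}
Remove a small disc around $i$ and put the base point on its boundary. What is
left is a punctured disc. Its pure braid group $B$ acts on $\pi_1(\Sigma)$ and
fixes the loop around $i$. For each $o\in{\cal O}$ choose a representative
$\rho_o$ which sends this loop to the diagonal matrix $M_i$. For $\beta\in B$ we
have
\[
\rho_o\circ\beta=h(o,\beta)\,\rho_{o\beta}\,h(o,\beta)^{-1}.
\]
The matrix $h(o,\beta)$ commutes with $M_i$, so it is diagonal, and it is
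unique up to a scalar. Up to scalars,
$h(o,\beta\beta')=h(o,\beta)h(o\beta,\beta')$. Since $\tr v=0$, the function
\[
\Phi(\beta)=\sum_v\bigl\langle\tr\bigl(v\,\varphi_v(h(o,\beta))\bigr)\bigr\rangle
\]
is a homomorphism from $B$ to $\R$. If $c$ encloses $J$, then
(\ref{eq:energy}) gives $\Phi(T_c)=\Phi(T_c^r)/r=f_i(J)$.

The abelianization of $B$ is detected by the linking numbers of pairs of
strands. In $T_c$ two strands are linked once if both belong to $J$, and are
unlinked otherwise. So the class of $T_c$ is the sum of the classes of twists
around the pairs in $J$.
\end{proof}

\subsection{Dimensions of commutants}

\begin{lemma}\label{lem:dim}
Suppose that $I$ contains a generic puncture. There is a number $\xi(I)\geq0$
such that
\begin{equation}\label{eq:dim}
f_i(I)=d(I)-1+\xi(I)
\end{equation}
for every generic $i\in I$. If $d(I^c)=1$, then $\xi(I)=0$. If $I^c$ also
contains a generic puncture, then $\xi(I)=\xi(I^c)$.
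\end{lemma}

\begin{proof}
Fix $\rho$ and $c$. The algebra $Z_I$ commutes with $M_i$, so it consists of
diagonal matrices and is spanned by its minimal idempotents $e_1,\ldots,e_m$.
We claim that $h$ generates $Z_I$. Otherwise $h$ has the same eigenvalue on,
say, $e_1$ and $e_2$. Take $v=e_1/\tr e_1-e_2/\tr e_2$. Then
$\tr\sigma^2=\tr(vU)=0$. As $\sigma$ is semisimple with real eigenvalues,
$\sigma=0$. But (\ref{eq:kirch}) gives $\tr(v\sigma)=\tr v^2>0$, which proves
the claim. It follows that $h'$ commutes with $Z_I$.

Let ${\mathfrak a}$ be the space of real linear combinations of the $e_j$ with
trace zero. Define ${\mathfrak b}$ likewise from the projections onto the
generalized eigenspaces of $h'$. All these idempotents commute, so the trace
form is positive definite on ${\mathfrak a}+{\mathfrak b}$. Let
$\pi_{\mathfrak a}$ and $\pi_{\mathfrak b}$ be the orthogonal projections of
this space onto ${\mathfrak a}$ and ${\mathfrak b}$. By Schur's lemma
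${\mathfrak a}\cap{\mathfrak b}=0$, so the eigenvalues of
$\pi_{\mathfrak a}\pi_{\mathfrak b}$ lie in $[0,1)$.

Since $\tr\sigma=0$, we have $\sigma=U_0+U_0'$, where $U_0\in{\mathfrak a}$ and
$U_0'\in{\mathfrak b}$ are the traceless parts of $U$ and $U'$. Let
$v_{\mathfrak a}$ be the orthogonal projection of $v$ onto ${\mathfrak a}$ in
the space of real diagonal matrices. Equations (\ref{eq:kirch}) say that
$\pi_{\mathfrak a}\sigma=v_{\mathfrak a}$ and $\pi_{\mathfrak b}\sigma=0$.
Hence $U_0'=-\pi_{\mathfrak b}U_0$ and
$(1-\pi_{\mathfrak a}\pi_{\mathfrak b})U_0=v_{\mathfrak a}$. By
(\ref{eq:energy}), $\tr\sigma^2=\tr(v_{\mathfrak a}U_0)$. Summing over the
orthonormal basis, we obtain
\[
\sum_v\tr\varphi_v(C)^2
=\tr\bigl((1-\pi_{\mathfrak a}\pi_{\mathfrak b})^{-1}|_{\mathfrak a}\bigr)
=\dim Z_I-1+\sum_{n\geq1}\tr(\pi_{\mathfrak a}\pi_{\mathfrak b})^n .
\]
Let $\xi(I)$ be the average of the last sum. It is nonnegative and does not
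involve $i$. If $d(I^c)=1$, then ${\mathfrak b}=0$ for every member of
${\cal O}$, and so $\xi(I)=0$.

Suppose that $I^c$ contains a generic puncture. The claim, applied to that
side, shows that $h'$ generates $Z_{I^c}$. Exchanging the two sides then
exchanges ${\mathfrak a}$ and ${\mathfrak b}$, and leaves the sum unchanged.
\end{proof}

We know nothing about the size of $\xi$, but it cancels from the difference
\[
\delta(I)=d(I)-d(I^c).
\]

\begin{lemma}\label{lem:add}
Let $i\neq j$ be generic, and let $J$ and $K$ be disjoint sets of punctures
containing neither of them. Then
\begin{equation}\label{eq:add}
\delta(iJ)+\delta(iK)=L-1+\delta(iJK).
\end{equation}
\end{lemma}

\begin{proof}
If $i\in I$ and $j\notin I$, then $\delta(I)=f_i(I)-f_j(I)$ by
Lemma~\ref{lem:dim}. In particular $\delta(i)=L-1$. Apply
Lemma~\ref{lem:quad} to the complements of the four sets $i$, $iJ$, $iK$,
$iJK$ when $m=i$, and to the sets themselves when $m=j$. In both cases
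\begin{equation}\label{eq:alt}
f_m(i)-f_m(iJ)-f_m(iK)+f_m(iJK)=\sum_{p\in J,\;q\in K}f_m(pq).
\end{equation}
Both $i$ and $j$ lie in the complement of $\{p,q\}$, so $f_i(pq)=f_j(pq)$ by
Lemma~\ref{lem:dim}. The difference of the two equations (\ref{eq:alt}) is
(\ref{eq:add}).
\end{proof}

\begin{lemma}\label{lem:three}
Let $I,J,K$ be disjoint sets, each containing a non-resonant puncture, whose
union is not ${\cal P}$. Then
\begin{equation}\label{eq:three}
d(IJ)+d(IK)+d(JK)\leq L+2d(IJK).
\end{equation}
\end{lemma}

\begin{proof}
Choose disjoint discs around $I$, $J$, $K$, joined to a base point by three
arcs that meet only there. A thin neighbourhood of two of the discs and their
arcs is again a disc, and so is one of all three. For these discs
$Z_{IJ}=Z_I\cap Z_J$ and so on, and $Z:=Z_{IJK}=Z_I\cap Z_J\cap Z_K$.

Each of $Z_I,Z_J,Z_K$ commutes with a matrix with distinct eigenvalues, so it
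is commutative and consists of semisimple matrices. Any two of
$Z_{IJ},Z_{IK},Z_{JK}$ lie in one of them. These three spaces can therefore be
diagonalized simultaneously, and their sum has dimension at most $L$.

The sum is direct modulo $Z$. Indeed, suppose that
$X_{IJ}+X_{IK}+X_{JK}\in Z$, with each term in the indicated space. Then
$X_{JK}\in Z_I$, so $X_{JK}\in Z$, and the same holds for the other terms. Thus
\[
\dim Z_{IJ}+\dim Z_{IK}+\dim Z_{JK}-2\dim Z\leq L,
\]
and we take the average.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}

Name the punctures $1,\ldots,n$ so that $1,2,3$ are generic and $4,5$ are
non-resonant. Put $J=\{4\}$ and $K=\{5,\ldots,n\}$. In Steps 1 and 2 the
letters $i,j,k$ denote $1,2,3$ in some order.

\medskip\noindent{\it Step 1. We have $d((jk)^c)=1$.}
Lemma~\ref{lem:three} gives
\begin{align*}
d(jk)+d(jJ)+d(kJ)&\leq L+2d(jkJ),\\
d(jk)+d(jK)+d(kK)&\leq L+2d(jkK).
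\end{align*}
The complement of $jkJ$ is $iK$, and that of $jkK$ is $iJ$. Add these
inequalities for the three pairs $\{j,k\}$ and divide by two:
\[
\sum_{i=1}^3\bigl\{d(jk)+\delta(iJ)+\delta(iK)\bigr\}\leq3L.
\]
Since $iJK=(jk)^c$, Lemma~\ref{lem:add} shows that the $i$-th term is
$L-1+d((jk)^c)$. So the sum of the three numbers $d((jk)^c)$ is at most $3$.
Each is at least $1$, and the assertion follows.

\medskip\noindent{\it Step 2. We have $d(12)=L$.}
By Step 1 and Lemma~\ref{lem:dim}, $\xi(jk)=\xi((jk)^c)=0$ for all three pairs.
Hence $f_i(jk)=0$ and $f_i(ij)=d(ij)-1$. Also $f_i(123)\geq d(123)-1$. Now use
(\ref{eq:alt}) with $m=i$, and with $\{j\},\{k\}$ in place of $J,K$. It yields
\begin{equation}\label{eq:step2}
d(ij)+d(ik)\geq L+d(123).
\end{equation}
Sum this over $i$ and apply Lemma~\ref{lem:three} to $\{1\},\{2\},\{3\}$:
\[
3L+3d(123)\leq2\{d(12)+d(13)+d(23)\}\leq2L+4d(123).
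\]
Thus $d(123)\geq L$. The commutant of a group containing $M_1$ has dimension at
most $L$, so (\ref{eq:step2}) forces $d(12)=L$.

\medskip\noindent{\it Step 3. The monodromy is monomial.}
Take standard generators $\gamma_1,\ldots,\gamma_n$ of $\pi_1(\Sigma)$, with
$M_m=\rho(\gamma_m)$ and $M_1$ diagonal. By Step 2, $\dim Z_{12}=L$ for every
disc around $1$ and $2$. Hence $M_2$ is diagonal, and the same is true for any
standard system beginning with $\gamma_1$ and a loop around $2$.

Let $m\geq3$. Move $\gamma_2$ to the right, up to $\gamma_m$, by the Hurwitz
moves $(a,b)\mapsto(aba^{-1},a)$. Then apply
$(a,b)\mapsto(b,b^{-1}ab)$ to $(\gamma_2,\gamma_m)$, and bring the new loop
back to the second place by moves of this second kind. We get a standard system
beginning with $\gamma_1$ and $\gamma_m^{-1}\gamma_2\gamma_m$. So $M_2$ and
$M_m^{-1}M_2M_m$ are both diagonal. Their entries are distinct, and therefore
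$M_m$ is monomial.

The monodromy group permutes the coordinate lines, transitively by
irreducibility. Hence $\rho$ is the direct image of a local system of rank one
on a connected covering of $\Sigma$ of degree $L$.

\medskip\noindent{\it Step 4. The covering has genus zero.}
Let $c_m$ be the number of cycles of the permutation underlying $M_m$. The
covering is unramified over generic punctures, so all conjugates of $M_1$,
$M_2$, $M_3$ in the monodromy group are diagonal.

Consider any curve enclosing $1$ and $m$, where $m\neq1$. The group $G_{1m}$ is
generated by $M_1$ and a conjugate $M_m'$ of $M_m$, so $\dim Z_{1m}=c_m$. The
group of the other side contains $M_1M_m'$ and a conjugate of $M_2$ or $M_3$. A
matrix commuting with that group is diagonal, so it commutes with $M_1$, hence
with $M_m'$, and is therefore a scalar. Lemma~\ref{lem:dim} now gives
$f_1(1m)=c_m-1$.

By Lemma~\ref{lem:quad}, $f_1(1)$ is the sum of $f_1(pq)$ over all pairs not
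containing $1$, and $f_1(1)-f_1(1m)$ is the sum over those among them which
contain $m$. Summing over $m$ counts each pair twice, so
\[
\sum_{m\neq1}(L-c_m)=2f_1(1)=2L-2.
\]
By the Riemann--Hurwitz formula the compactified covering has genus zero. It is
thus given by a rational function of degree $L$, as required. \qed

\begin{thebibliography}{99}
\small

\bibitem{BM} S. Bronstein and A. Maret, Tykhyy's conjecture on finite mapping
class group orbits, arXiv:2409.04379.

\bibitem{C} G. Cousin, Algebraic isomonodromic deformations of logarithmic
connections on the Riemann sphere and finite braid group orbits on character
varieties, Math. Ann. {\bf 367} (2017), 965--1005.

\bibitem{DM} B. Dubrovin and M. Mazzocco, Monodromy of certain Painlev\'e-VI
transcendents and reflection groups, Invent. Math. {\bf 141} (2000), 55--147.

\bibitem{FM} B. Farb and D. Margalit, {\it A Primer on Mapping Class Groups},
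Princeton University Press, 2012.

\bibitem{GM} P. Gavrylenko and A. Marshakov, Exact conformal blocks for the
W-algebras, twist fields and isomonodromic deformations, arXiv:1507.08794.

\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, Monodromy preserving deformation
of linear ordinary differential equations with rational coefficients I,
Physica D {\bf 2} (1981), 306--352.

\bibitem{Ko} K. Koike, On the decomposition of tensor products of the
representations of the classical groups: by means of the universal characters,
Adv. Math. {\bf 74} (1989), 57--86.

\bibitem{Kr} D. Korotkin, Solution of matrix Riemann--Hilbert problems with
quasi-permutation monodromy matrices, Math. Ann. {\bf 329} (2004), 335--364.

\bibitem{LLL} Y. H. J. Lam, A. Landesman and D. Litt, Finite braid group orbits
on $SL_2$-character varieties, arXiv:2308.01376.

\bibitem{LL} A. Landesman and D. Litt, Canonical representations of surface
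groups, Ann. of Math. {\bf 199} (2024), 823--897.

\bibitem{LT} O. Lisovyy and Yu. Tykhyy, Algebraic solutions of the sixth
Painlev\'e equation, J. Geom. Phys. {\bf 85} (2014), 124--163.

\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques I, in:
{\it Math\'ematique et Physique}, Progr. Math. {\bf 37}, Birkh\"auser, 1983,
401--426.

\bibitem{M} T. Masuda, On a class of algebraic solutions to the Painlev\'e VI
equation, its determinant formula and coalescence cascade, Funkcial. Ekvac.
{\bf 46} (2003), 121--171.

\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type,
Publ. Math. IH\'ES {\bf 61} (1985), 5--65.

\bibitem{T1} T. Tsuda, Toda equation and special polynomials associated with
the Garnier system, Adv. Math. {\bf 206} (2006), 657--683.

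\bibitem{T2} T. Tsuda, UC hierarchy and monodromy preserving deformation,
J. Reine Angew. Math. {\bf 690} (2014), 1--34.

\bibitem{Ty} Yu. Tykhyy, Finite orbits of monodromies of rank two Fuchsian
systems, Anal. Math. Phys. {\bf 12} (2022), Paper No. 122.

\end{thebibliography}

\end{document}
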